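\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=2.5cm,bottom=2.4cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Per}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\pr}{\operatorname{pr}_1}

\title[A short proof of sharp isoperimetry]{A short proof of sharp isoperimetry in groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

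\begin{document}

\begin{abstract}
We give a short proof of Mukherjee's theorem on the exact isoperimetric profile of a group of polynomial growth of degree $Q>1$. For weighted edge boundary and for outer vertex boundary, the profile is $cn^{(Q-1)/Q}(1+O(n^{-\beta}))$, where $c$ is an isoperimetric constant of the limiting Carnot group. After translation and rescaling, asymptotically optimal sets subconverge to isoperimetric regions. We obtain the larger exponent $\beta=(Q-1)/((4r+1)Q^2)\ge1/(5Q^2)$, where $r$ is the nilpotency class. Jensen's inequality and one Taylor expansion compare the graph with the Carnot group in both directions. Intersections with translates of a ball give localization, tightness, and exact cardinalities. The argument uses no duality for the cell problem, no variational limit, and no continuum minimizer.
\end{abstract}

\maketitle

\section{Introduction}

We consider the least boundary of a set of $n$ vertices in a Cayley graph of polynomial growth. Let $\Gamma$ be generated by a finite symmetric set $S$ not containing the identity $e$, and fix weights $a_s=a_{s^{-1}}>0$. The weighted edge boundary and the outer vertex boundary of a finite set $A\subset\Gamma$ are
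\[
 B(A)=\sum_{\gamma\in A}\sum_{s\in S}a_s\one_{\Gamma\setminus A}(\gamma s),\qquad V(A)=|AS\setminus A|.
\]
We let $\partial$ stand for either of them and put $I(n)=\min_{|A|=n}\partial(A)$, so that $I(0)=0$. Word length, distance, and closed balls are denoted by $|\gamma|_S$, $d_S$, and $B_S(\gamma,R)$. We assume throughout that, for some $Q>1$,
\begin{equation}\label{eq:growth}
 cR^Q\le|B_S(e,R)|\le CR^Q\qquad(R\ge1),
\end{equation}
and we set $\alpha=(Q-1)/Q$.

The lower bound $I(n)\ge cn^\alpha$ follows from the inequality of Coulhon and Saloff-Coste \cite{CSC}. For integer lattices, the leading constant was found by Ruzsa for vertex boundary and by Barber and Erde for edge boundary; see \cite{BarberErde}. Periodic Euclidean problems and their finite cell formulas are treated in \cite{Pansu,ChambolleKreutz}. Mukherjee \cite[Theorem~A]{Mukherjee} recently settled the general case, with a power remainder and convergence of near-minimizers. We reprove this theorem by a shorter argument. We first recall the objects in its statement.

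By Gromov's theorem \cite{Gromov}, $\Gamma$ has a torsion-free nilpotent normal subgroup $\Lambda$ of finite index $M$. We write $\Gamma=\Lambda q_1\sqcup\dots\sqcup\Lambda q_M$. The group $\Lambda$ is a lattice in a simply connected nilpotent Lie group $N$ of class $r$, which we identify with its Lie algebra $\g$ by the exponential map. We split $\g=V_1\oplus\dots\oplus V_r$ so that $V_k\oplus\dots\oplus V_r$ is the $k$th term of the lower central series. The projection $\pr:N\to V_1$ is a homomorphism. The dilation $d_h$ acts on $V_k$ as multiplication by $h^k$, and $Q=\sum_kk\dim V_k$ by the Bass--Guivarc'h formula \cite[Section~2]{Breuillard}. The associated graded bracket makes the same vector space a Carnot group $G$. We fix a bounded Borel set $D$ whose translates $\lambda D$, $\lambda\in\Lambda$, partition $N$, and let $\mu$ be Lebesgue measure with $\mu(D)=1$. At scale $h>0$, a finite set $A$ determines one region for each coset. Its characteristic function is
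\begin{equation}\label{eq:regions}
 \chi^i_{A,h}=\sum_{\lambda\in\Lambda}\one_A(\lambda q_i)\,\one_{d_h(\lambda D)}\qquad(1\le i\le M).
\end{equation}

The two boundaries enter only through a function $\Phi$ on $\R^S$. With $\xi_+=\max(\xi,0)$, we take
\[
 \Phi(\xi)=\sum_{s\in S}a_s(\xi_s)_+\quad\text{if }\partial=B,\qquad
 \Phi(\xi)=\max_{s\in S}(\xi_s)_+\quad\text{if }\partial=V.
\]
We define $t_{is}\in\Lambda$ and the index $i\cdot s$ by $q_is=t_{is}q_{i\cdot s}$, and put $v_{is}=\pr t_{is}$. For $p\in V_1^*$ and $\psi\in\R^M$, the cell formula is
\begin{equation}\label{eq:cell}
 L(p,\psi)=\sum_{i=1}^M\Phi\Bigl(\bigl(p(v_{is})+\psi_{i\cdot s}-\psi_i\bigr)_{s\in S}\Bigr),\qquad
 \phi(p)=\min_{\psi\in\R^M}L(p,\psi).
\end{equation}
In the edge case, the two orientations of a $\Lambda$-orbit of edges together contribute $a_s(\xi_++(-\xi)_+)=a_s|\xi|$. Thus $\phi$ is the norm used in \cite{Mukherjee} for both boundaries. It defines a horizontal perimeter $\Per_\phi$ on $G$, recalled in Section~\ref{sec:energy}, and the constant
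\begin{equation}\label{eq:constant}
 c_\phi=\inf_{0<\mu(E)<\infty}\frac{\Per_\phi(E)}{(M\mu(E))^\alpha}.
\end{equation}
A set attaining this infimum is called an isoperimetric region.

\begin{maintheorem}\label{thm:main}
Let $\partial$ be either boundary, and put $\beta=(Q-1)/((4r+1)Q^2)$. There is a constant $C$, depending only on the group and the generating data, such that
\begin{equation}\label{eq:rate}
 |I(n)-c_\phi n^\alpha|\le Cn^{\alpha-\beta}\qquad(n\ge1).
\end{equation}
Suppose further that $|A_n|=n$ and $\partial(A_n)/n^\alpha\to c_\phi$. Then the sets $A_n$ can be translated on the left by elements of $\Lambda$ so that, with $h=n^{-1/Q}$, the tuples $(\chi^1_{A_n,h},\dots,\chi^M_{A_n,h})$ are precompact in $L^1(G)^M$. Each subsequential limit equals $(\one_E,\dots,\one_E)$ for an isoperimetric region $E$ with $M\mu(E)=1$ and $\Per_\phi(E)=c_\phi$.
\end{maintheorem}

Since $1\le r\le Q-1$, we have $\beta\ge1/(5Q^2)$. Theorem~\ref{thm:main} therefore contains \cite[Theorem~A]{Mukherjee}, where the exponent is $1/(8Q^2)$. Our $\beta$ also exceeds the refined exponent $(Q-1)/[Q(2Q-1)(2r(r+1)+1)]$ obtained there. For the Heisenberg group it is $1/48$ in place of $3/364$.

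The proof in \cite{Mukherjee} passes through a $\Gamma$-convergence theorem. It uses linear programming duality, a Lipschitz choice of minimizers in \eqref{eq:cell}, convolution on both sides, and a random partition of the graph. Its upper bound with a rate also requires a continuum minimizer and a proof that this minimizer is bounded. We need none of these steps, and we use no result of that paper. Its other theorems are not considered here.

We outline the argument. Instead of minimizing over $\psi$ in advance, we keep it as a second unknown function. A discrete set then extends, with exactly the same energy, to $M$ functions on the Lie group. Left convolution and averaging over cells can only decrease this energy, by Jensen's inequality. The differences between the $M$ smoothed functions are themselves a competitor in \eqref{eq:cell}, and this gives the lower bound. For the upper bound, we first obtain the limit without a rate. We then smooth a nearly optimal set of much larger cardinality and average the result at the scale of $n$. In this way the graph supplies its own test functions, with the derivative bounds needed for the rate. All global questions are handled by intersecting a set with translates of one ball.

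Several ingredients come from earlier work. We take from \cite{Mukherjee} the cell formula, the rescaled products, the use of left convolution, and the corrected functions $u+h\psi_i$. The convex extensions of discrete boundaries and their coarea formula appear in \cite{CGL}. Averaging translates is a classical device in convex homogenization \cite{BraidesDefranceschi}. Moving a function from one group to another through a fundamental domain is the method of \cite[Section~4]{DKLMT}. Averaged intersections with translates are used to cut sets in \cite[Section~2]{FGM} and \cite{MukherjeeMonotone}, and subadditivity of the profile is noted in \cite{GromovEntropy}. Lemma~\ref{lem:displacement} is a form of the usual doubling proof of the Poincar\'e inequality on groups.

\section{Finite sets and their translates}\label{sec:discrete}

This section uses only the growth bounds \eqref{eq:growth}. Here and below, $c,C>0$ are constants that depend on the fixed data and may change from line to line. Any further dependence is shown by a subscript.

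The function $\Phi$ is sublinear, Lipschitz, and comparable to $\max_s(\xi_s)_+$. For finitely supported $f:\Gamma\to\R$, we put
\[
 \Lcal(f)=\sum_{\gamma\in\Gamma}\Phi\Bigl(\bigl(f(\gamma s)-f(\gamma)\bigr)_{s\in S}\Bigr).
\]
This functional is sublinear and left invariant. Reversal of edges shows that $\Lcal(\one_A)=\partial(A)$ and that $\Lcal(f)$ is comparable to $\sum_{\gamma,s}|f(\gamma s)-f(\gamma)|$. In particular, $B$ and $V$ are comparable, and telescoping along a word for $g$ gives
\begin{equation}\label{eq:translate}
 |A\triangle Ag|=\sum_\gamma|\one_A(\gamma g)-\one_A(\gamma)|\le C|g|_S\,\partial(A).
\end{equation}
An edge from $\gamma$ to $\gamma s$ enters $\{f>\tau\}$ exactly when $f(\gamma)\le\tau<f(\gamma s)$. Hence, for either boundary,
\begin{equation}\label{eq:coarea}
 \int_0^1\partial(\{f>\tau\})\,d\tau\le\Lcal(f).
\end{equation}

We recall two consequences of \eqref{eq:growth}. The first is the inequality of \cite{CSC}: for some $c_0>0$,
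\begin{equation}\label{eq:coarse}
 \partial(A)\ge c_0|A|^\alpha.
\end{equation}
Indeed, $\sum_g|A\cap Ag|=|A|^2$, so some $g$ with $|g|_S\le C|A|^{1/Q}$ has $|A\cap Ag|\le|A|/2$, and \eqref{eq:translate} applies. Second, for each real $\ell\ge1$ there is a ball $F_\ell$ centered at $e$, of radius in $[\ell,3\ell]$, with
\begin{equation}\label{eq:folner}
 \partial(F_\ell)\le C|F_\ell|/\ell.
\end{equation}
This holds because at least $\ell$ integer radii are available, and the outer boundaries of the corresponding balls are disjoint subsets of $B_S(e,4\ell)$.

Our first lemma extends \eqref{eq:translate} from right translations to arbitrary displacements of bounded length. We will apply it to left translations.

\begin{lemma}\label{lem:displacement}
Let $(\Omega,\nu)$ be a measure space, let $\ell\ge1$, and let $\pi,\pi':\Omega\to\Gamma$ be measurable maps whose fibers have measure at most $\nu_0$. If $d_S(\pi(\omega),\pi'(\omega))\le\ell$ for all $\omega\in\Omega$, then every finite set $A$ satisfies
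\[
 \int_\Omega|\one_A\circ\pi-\one_A\circ\pi'|\,d\nu\le C\nu_0\ell\,\partial(A).
\]
\end{lemma}

\begin{proof}
We write $f=\one_A$ and compare both values with $f(\gamma)$, where $\gamma\in B_S(\pi(\omega),\ell)$. Each such $\gamma$ is within $2\ell$ of both points. Averaging over $\gamma$ gives, pointwise on $\Omega$,
\[
 |f(\pi)-f(\pi')|\le\frac1{|B_S(e,\ell)|}\sum_{|g|_S\le2\ell}\bigl(|f(\pi)-f(\pi g)|+|f(\pi')-f(\pi'g)|\bigr).
\]
By \eqref{eq:translate}, each term of the sum has integral at most $C\nu_0\ell\,\partial(A)$. By \eqref{eq:growth}, there are at most $C|B_S(e,\ell)|$ terms.
\end{proof}

Next we find a subset of controlled diameter whose relative boundary is almost as small as that of the whole set.

\begin{lemma}\label{lem:localize}
There is a constant $C_1$ with the following property. For $\ell\ge1$, every nonempty finite set $A$ has a nonempty subset $A'$, contained in a ball of radius $3\ell$, such that
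\[
 \frac{\partial(A')}{|A'|}\le\frac{\partial(A)}{|A|}+\frac{C_1}\ell.
\]
\end{lemma}

\begin{proof}
Let $F=F_\ell$. The increment of $\one_{A\cap gF}$ from $\gamma$ to $\gamma s$ equals
\[
 \one_{gF}(\gamma)\bigl(\one_A(\gamma s)-\one_A(\gamma)\bigr)+\one_A(\gamma s)\bigl(\one_{gF}(\gamma s)-\one_{gF}(\gamma)\bigr).
\]
We apply $\Phi$, use its sublinearity, and sum first over $g\in\Gamma$ and then over $\gamma$. This gives
\[
 \sum_g\partial(A\cap gF)\le|F|\,\partial(A)+C|A|\,\partial(F),\qquad\text{while}\qquad\sum_g|A\cap gF|=|A||F|.
\]
By \eqref{eq:folner}, one of the nonempty sets $A\cap gF$ has the required ratio.
\end{proof}

The same lemma lets us remove vertices cheaply. As a result, it will be enough to construct sets of approximately the right cardinality.

\begin{lemma}\label{lem:holder}
For all integers $n,k\ge0$, one has $|I(n+k)-I(n)|\le Ck^\alpha$.
\end{lemma}

\begin{proof}
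Taking disjoint left translates shows that $I$ is subadditive. For $k\ge1$, a singleton or a suitable ball $F_\ell$ gives a set $F$ with $ck\le|F|\le k$ and $\partial(F)\le Ck^\alpha$. Thus $I(k)\le Ck^\alpha+I(k-|F|)$. Iteration produces a geometric series, so $I(k)\le Ck^\alpha$. It follows that $I(n+k)\le I(n)+Ck^\alpha$.

For the opposite inequality, we may assume that $k\ge1$ and that $k/n$ is less than a small fixed constant, since otherwise $I(n)\le Ck^\alpha$ or $k=0$. A set $A$ attaining $I(n+k)$ then has $\partial(A)/|A|\le Cn^{-1/Q}\le\frac12c_0k^{-1/Q}$. Lemma~\ref{lem:localize}, with $\ell$ a large fixed multiple of $k^{1/Q}$, gives $A'\subset A$ with $|A'|\le Ck$ and $\partial(A')\le c_0k^{-1/Q}|A'|$. Hence $\partial(A')\le Ck^\alpha$, and $|A'|\ge k$ by \eqref{eq:coarse}. We remove $A'$ and put back $|A'|-k$ vertices:
\[
 I(n)\le\Lcal(\one_A-\one_{A'})+I(|A'|-k)\le\partial(A)+C\partial(A')+Ck^\alpha\le I(n+k)+Ck^\alpha.\qedhere
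\]
\end{proof}

\section{Nilpotent coordinates and the corrected energy}\label{sec:energy}

We now place the discrete and continuous energies on the same vector space. For $0<h\le1$, let $x*_hy=d_h(d_h^{-1}x\cdot d_h^{-1}y)$, where the dot is the product of $N$. By the Baker--Campbell--Hausdorff formula, $x*_hy$ is a polynomial in $(h,x,y)$, and its value at $h=0$ is the product of $G$. Derivatives of these products are therefore bounded on compact sets, uniformly in $h\in[0,1]$. Each product has identity $0$ and inversion $x^{-1}=-x$, and its left and right translations preserve $\mu$. The map $\lambda\mapsto z_\lambda=d_h\lambda$ is a homomorphism from $\Lambda$ to $(\g,*_h)$.

We fix a Euclidean norm $|\cdot|$ on $\g$. For $x=\sum_kx_k$ with $x_k\in V_k$, we put $|x|_0=\max_k|x_k|^{1/k}$, so that $|d_hx|_0=h|x|_0$. Guivarc'h's theorem \cite[Theorem~2.7]{Breuillard} compares $|\cdot|_0$ with word length in $N$. Since $\Lambda$ is cocompact in $N$ and of finite index in $\Gamma$, it gives
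\begin{equation}\label{eq:word}
 c|\lambda|_0-C\le|\lambda|_S\le C|\lambda|_0+C\qquad(\lambda\in\Lambda).
\end{equation}

For completeness, we check that the cell formula defines a norm.

\begin{lemma}\label{lem:norm}
The minimum in \eqref{eq:cell} is attained, and $\phi$ is a norm on $V_1^*$.
\end{lemma}

\begin{proof}
The function $L$ is nonnegative, sublinear, and piecewise linear. Hence the minimum is attained and $\phi$ is sublinear. The arguments of $\Phi$ in \eqref{eq:cell} are the edge increments of $H(\lambda q_i)=p(\pr\lambda)+\psi_i$. If $L(p,\psi)=0$, then $H$ is constant, and $p=0$ because $\pr\Lambda$ spans $V_1$.

In the edge case, $L(-p,-\psi)=L(p,\psi)$. In the vertex case, let $H'(\gamma)$ be the maximum of $H$ over $\gamma$ and its neighbors. It has the same form as $H$, with offsets satisfying $\sum_i(\psi'_i-\psi_i)=L(p,\psi)$. Since $H'(\gamma s)\ge H(\gamma)$, no increment of $-H'$ at $\gamma$ exceeds $H'(\gamma)-H(\gamma)$. Thus $L(-p,-\psi')\le L(p,\psi)$, and $\phi$ is even in both cases.
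\end{proof}

For $v\in V_1$, let $X_vu(x)=\frac d{d\sigma}u(x*_0\sigma v)|_{\sigma=0}$, and let $\nabla_Hu$ be the covector $v\mapsto X_vu$. If $u\in L^1(G)$ and the distribution $\nabla_Hu$ is a finite measure with polar decomposition $p\,|\nabla_Hu|$, we set $\Per_\phi(u)=\int\phi(p)\,d|\nabla_Hu|$. Otherwise $\Per_\phi(u)=\infty$. We write $\Per_\phi(E)=\Per_\phi(\one_E)$. Bounded smooth sets have finite perimeter, so $c_\phi<\infty$. We use three standard facts.
\begin{enumerate}
\item[(P1)] The functional $\Per_\phi$ is lower semicontinuous in $L^1$.
\item[(P2)] If $u\in C_c^\infty(G)$ and $0\le u\le1$, then $\Per_\phi(u)=\int_0^1\Per_\phi(\{u>\tau\})\,d\tau$.
\item[(P3)] If $\mu(E)<\infty$, there are $u_j\in C_c^\infty(G)$ with $0\le u_j\le1$, $u_j\to\one_E$ in $L^1$, and $\limsup_j\Per_\phi(u_j)\le\Per_\phi(E)$.
\end{enumerate}
The first follows from Reshetnyak's theorem \cite[Theorem~2.38]{AFP}, and the second from Sard's theorem and the Euclidean coarea formula. For the third, left convolution on $G$ commutes with each $X_v$ and so does not increase $\Per_\phi$. One then multiplies by a fixed cutoff composed with $d_{1/j}$, whose horizontal differential is $O(1/j)$.

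A \emph{test pair} $w=(u,\psi)$ consists of a nonzero $u\in C_c^\infty(\g)$ with $0\le u\le1$ and a function $\psi\in C_c^\infty(\g;\R^M)$. Its mass, defect, and energy are
\[
 m=M\int u\,d\mu,\qquad\delta=M\int u(1-u)\,d\mu,\qquad\E(w)=\int L(\nabla_Hu,\psi)\,d\mu.
\]
We also put $\|w\|=\|u\|_{W^{2,1}}+\|\psi\|_{W^{1,1}}$, using Euclidean derivatives. The defect measures how far $u$ is from a characteristic function. It will be used through the identity
\begin{equation}\label{eq:defect}
 \int_0^1|\one_{\{\xi>\tau\}}-\xi|\,d\tau=2\xi(1-\xi)\qquad(0\le\xi\le1).
\end{equation}

\begin{lemma}\label{lem:iso}
Every test pair satisfies $\E(w)\ge\Per_\phi(u)\ge c_\phi m^\alpha(1-2\delta/m)$.
\end{lemma}

\begin{proof}
The first inequality is the definition of $\phi$. For the second, let $m_\tau=M\mu(\{u>\tau\})$. Then $\int_0^1|m_\tau-m|\,d\tau\le2\delta$ by \eqref{eq:defect}. Since $\xi^\alpha\ge1-|\xi-1|$ for $\xi\ge0$, we have
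\[
 \Per_\phi(\{u>\tau\})\ge c_\phi m_\tau^\alpha\ge c_\phi m^\alpha\bigl(1-|m_\tau-m|/m\bigr).
\]
We integrate and use (P2).
\end{proof}

The counterpart of $\E$ at scale $h$ is defined for $U=(U_1,\dots,U_M)\in L^1(\g)^M$ by
\[
 \E_h(U)=\frac1h\int\sum_{i=1}^M\Phi\Bigl(\bigl(U_{i\cdot s}(x*_hd_ht_{is})-U_i(x)\bigr)_{s\in S}\Bigr)\,d\mu(x).
\]
It is convex and invariant under left translations for $*_h$. We write $u+h\psi$ for the tuple $(u+h\psi_i)_i$. The next lemma is our only comparison between the energies on $N$ and on $G$.

\begin{lemma}\label{lem:taylor}
If a test pair $w$ is supported in a compact set $K$ and $0<h\le1$, then
\[
 |\E_h(u+h\psi)-\E(w)|\le C_Kh\|w\|.
\]
\end{lemma}

\begin{proof}
We fix $i,s$ and put $T_\sigma(x)=x*_\sigma d_\sigma t_{is}$ for $0\le\sigma\le1$. This is polynomial in $(\sigma,x)$. Since $x*_\sigma0=x$ and $d_\sigma t_{is}=\sigma v_{is}+O(\sigma^2)$, the function $u\circ T_\sigma$ has value $u$ and derivative $X_{v_{is}}u$ at $\sigma=0$. Each $T_\sigma$ preserves $\mu$, and the sets $T_\sigma^{-1}(K)$ stay in one compact set. By the chain rule, the second $\sigma$-derivative of $u\circ T_\sigma$ and the first of $\psi\circ T_\sigma$ have $L^1$ norm at most $C_K\|w\|$. Taylor's formula gives
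\[
 \bigl\|h^{-1}(u\circ T_h-u)-X_{v_{is}}u\bigr\|_1+\|\psi\circ T_h-\psi\|_1\le C_Kh\|w\|.
\]
The assertion follows because $\Phi$ is Lipschitz and positively homogeneous.
\end{proof}

\section{Smoothing and cell averages}\label{sec:transfer}

We pass from finite sets to test pairs and back. In this section, $*$ means $*_h$ and $D_h=d_hD$. The regions \eqref{eq:regions} are unions of the cells $z_\lambda*D_h$. For the energy it is better to use the opposite cells
\[
 P_\lambda=D_h^{-1}*z_\lambda\qquad(\lambda\in\Lambda).
\]
By inversion, they also partition $\g$ and have measure $h^Q$. Their advantage is that generator steps permute them exactly:
\begin{equation}\label{eq:permute}
 P_\lambda*d_ht=P_{\lambda t}\qquad(t\in\Lambda).
\end{equation}

\begin{proposition}\label{prop:smooth}
Let $R\ge1$ and $0<h\le\varepsilon\le1$. Suppose $A\subset B_S(e,R/h)$ is nonempty, and put $b=h^{Q-1}\partial(A)$. There is a test pair $w=(u,\psi)$ of mass $m=h^Q|A|$, supported in a compact set depending only on $R$, such that
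\[
 \|w\|\le C_R\varepsilon^{-2}(m+b),\qquad
 \E(w)\le b+C_Rh\|w\|,\qquad
 \delta\le\sum_{i=1}^M\|u-\chi^i_{A,h}\|_1\le C_R\varepsilon^{1/r}b.
\]
\end{proposition}

\begin{proof}
Let $U_i$ equal $\one_A(\lambda q_i)$ on $P_\lambda$, and let $\overline U=M^{-1}\sum_iU_i$. By \eqref{eq:word}, the functions $U_i$ and $\chi^i_{A,h}$ are supported in a compact set depending only on $R$. From \eqref{eq:permute}, and from \eqref{eq:translate} with $g=q_i^{-1}q_j$, we obtain
\[
 \E_h(U)=b,\qquad\|U_i-\overline U\|_1\le\max_j\|U_i-U_j\|_1\le Chb.
\]
Let $\rho\ge0$ be the standard Euclidean mollifier of radius $\varepsilon$, with $\int\rho\,d\mu=1$. We use the left convolution
\[
 (\rho\star f)(x)=\int\rho(y)f(y^{-1}*x)\,d\mu(y)=\int\rho(x*y^{-1})f(y)\,d\mu(y),
\]
and define
\[
 u=\rho\star\overline U,\qquad\psi_i=h^{-1}\rho\star(U_i-\overline U).
\]
This test pair has the stated mass and support. Differentiating the second integral gives $\|\rho\star f\|_{W^{k,1}}\le C_R\varepsilon^{-k}\|f\|_1$ for $k\le2$ and for the functions $f$ just used. This proves the bound on $\|w\|$. The tuple $u+h\psi=\rho\star U$ is an average of left translates of $U$. Jensen's inequality gives $\E_h(u+h\psi)\le b$, and Lemma~\ref{lem:taylor} gives the bound on $\E(w)$.

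The bound on $\delta$ holds because $u(1-u)\le|u-\chi^i_{A,h}|$ pointwise. For the last inequality, we note that $u$ is an average of the functions $x\mapsto U_j(y^{-1}*x)$ with $|y|\le\varepsilon$. It suffices to compare each of these with $\chi^i_{A,h}$. We fix $i,j,y$ and write
\[
 x=z_\lambda*\zeta,\qquad y^{-1}*x=(\zeta')^{-1}*z_{\lambda'},\qquad\lambda,\lambda'\in\Lambda,\quad\zeta,\zeta'\in D_h.
\]
The maps $\pi(x)=\lambda q_i$ and $\pi'(x)=\lambda'q_j$ have fibers of measure at most $h^Q$, and the two functions being compared are $\one_A\circ\pi$ and $\one_A\circ\pi'$. Both vanish outside a compact set $\Omega$ depending only on $R$. Since $|\zeta|+|\zeta'|\le Ch\le C\varepsilon$, the points $z_\lambda$ and $z_{\lambda'}$ are within Euclidean distance $C_R\varepsilon$ of $x$ when $x\in\Omega$. Therefore
\[
 |z_\lambda^{-1}*z_{\lambda'}|\le C_R\varepsilon,\qquad\text{and so}\qquad h|\lambda^{-1}\lambda'|_0\le C_R\varepsilon^{1/r}.
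\]
By \eqref{eq:word} and $h\le\varepsilon^{1/r}$, we get $d_S(\pi,\pi')\le C_R\varepsilon^{1/r}/h$ on $\Omega$. Lemma~\ref{lem:displacement} now bounds the $L^1$ distance by $C_R\varepsilon^{1/r}h^{Q-1}\partial(A)$, as required.
\end{proof}

In the other direction, we average a test pair over the same cells and take level sets.

\begin{proposition}\label{prop:average}
Let $w$ be a test pair supported in a compact set $K$, and let $n\ge m$ be an integer. With $h=(m/n)^{1/Q}$ and $\theta=h\|w\|$, one has
\[
 m^\alpha\,\frac{I(n)}{n^\alpha}\le\E(w)+C\delta^\alpha+C_K(\theta+\theta^\alpha),
\]
where $C$ does not depend on $K$.
\end{proposition}

\begin{proof}
Let $f(\lambda q_i)$ and $f_0(\lambda q_i)$ be the averages over $P_\lambda$ of $u+h\psi_i$ and of $u$, respectively. Both functions have finite support. Moreover, $0\le f_0\le1$ and $\sum_\gamma f_0(\gamma)=h^{-Q}m=n$. By \eqref{eq:permute}, the increments of $f$ are the cell averages of the increments in $\E_h(u+h\psi)$. Jensen's inequality and Lemma~\ref{lem:taylor} give
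\begin{equation}\label{eq:average-energy}
 h^{Q-1}\Lcal(f)\le\E_h(u+h\psi)\le\E(w)+C_K\theta.
\end{equation}

We next show that the sets $A_\tau=\{f>\tau\}$ have nearly $n$ elements on average. By \eqref{eq:defect},
\[
 \int_0^1\bigl||A_\tau|-n\bigr|\,d\tau\le\sum_\gamma|f-f_0|+2\sum_\gamma f_0(1-f_0).
\]
The first sum is at most $Ch^{-Q}\theta$. In the second, the term at $\lambda q_i$ is the average over $x,x'\in P_\lambda$ of
\[
 u(x)(1-u(x'))\le u(x)(1-u(x))+|u(x')-u(x)|.
\]
Here $x'=y*x$ for some $y$ in the closure $Y$ of $D_h^{-1}*D_h=d_h(D^{-1}D)$. We have $\mu(Y)\le Ch^Q$, and $|y|\le Ch$ on $Y$. Differentiating along the measure-preserving maps $x\mapsto(\sigma y)*x$, $0\le\sigma\le1$, gives $\|u(y*\cdot)-u\|_1\le C_K\theta$ for $y\in Y$. Consequently
\[
 h^Q\sum_\gamma f_0(1-f_0)\le\delta+Mh^{-Q}\int_Y\|u(y*\cdot)-u\|_1\,d\mu(y)\le\delta+C_K\theta.
\]

By Lemma~\ref{lem:holder}, $I(n)\le\partial(A_\tau)+C\bigl||A_\tau|-n\bigr|^\alpha$ for every $\tau\in(0,1)$. We integrate in $\tau$, using \eqref{eq:coarea} and the concavity of $\xi\mapsto\xi^\alpha$, and obtain
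\[
 I(n)\le\Lcal(f)+Ch^{-Q\alpha}(2\delta+C_K\theta)^\alpha.
\]
It remains to multiply by $h^{Q-1}=h^{Q\alpha}=(m/n)^\alpha$ and insert \eqref{eq:average-energy}.
\end{proof}

\section{The sharp profile and its remainder}\label{sec:rate}

We begin with an upper bound without a rate. It needs no control of the derivatives or supports of the test pairs.

\begin{lemma}\label{lem:limsup}
One has $\limsup_nI(n)/n^\alpha\le c_\phi$. In particular, $c_\phi\ge c_0>0$.
\end{lemma}

\begin{proof}
Let $E$ have finite positive measure and finite perimeter, and take $u_j$ from (P3). Their masses tend to $M\mu(E)$ and their defects tend to zero. We approximate $\nabla_Hu_j$ in $L^1$ by a simple function and choose a minimizer in \eqref{eq:cell} for each of its values, taking $\psi=0$ for the value zero. We then approximate the resulting simple function in $L^1$ by a smooth one of compact support. Since $L$ and $\phi$ are Lipschitz, this produces a test pair $w_j$ with first component $u_j$ and $\E(w_j)\le\Per_\phi(u_j)+1/j$.

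In Proposition~\ref{prop:average}, we first let $n\to\infty$ with $j$ fixed, so that $\theta\to0$, and then let $j\to\infty$. The result is $\limsup_nI(n)/n^\alpha\le\Per_\phi(E)/(M\mu(E))^\alpha$. We take the infimum over $E$. The last assertion follows from \eqref{eq:coarse}.
\end{proof}

Both halves of \eqref{eq:rate} come from the next lemma. Its bounds do not deteriorate as the cardinality $k$ grows.

\begin{lemma}\label{lem:pair}
Let $0<\eta\le1$ and $k\ge\eta^{-(4r+1)Q}$, and suppose $\kappa=I(k)/k^\alpha\le c_\phi+1$. There is a test pair $w$, supported in a compact set independent of $\eta$ and $k$, such that
\[
 m\le\eta^Q,\qquad\delta\le C\eta m,\qquad\|w\|\le C\eta^{-4r-1}m,\qquad\E(w)\le(\kappa+C\eta)m^\alpha.
\]
\end{lemma}

\begin{proof}
We put $h=\eta k^{-1/Q}$ and $\varepsilon=\eta^{2r}$, so that $h\le\eta^{4r+2}\le\varepsilon$. We apply Lemma~\ref{lem:localize}, with $\ell=1/h$, to a set attaining $I(k)$, and translate the resulting subset $A'$ into $B_S(e,3/h)$. The numbers $m=h^Q|A'|$ and $b=h^{Q-1}\partial(A')$ satisfy
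\[
 m\le\eta^Q,\qquad\frac bm\le\frac\kappa\eta+C_1\le\frac C\eta,\qquad\frac b{m^\alpha}=\frac bm\,m^{1/Q}\le\kappa+C_1\eta.
\]
Proposition~\ref{prop:smooth}, with $R=3$, gives a test pair with $\delta\le C\eta^2b\le C\eta m$ and $\|w\|\le C\eta^{-4r-1}m$. Its energy exceeds $b$ by at most $Ch\|w\|\le C\eta m\le C\eta m^\alpha$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
We fix $n\ge1$ and put $\eta=n^{-1/((4r+1)Q)}$, so that $\eta^\alpha=n^{-\beta}$. For the lower bound we may assume $I(n)\le c_\phi n^\alpha$. Lemma~\ref{lem:pair}, with $k=n$, and Lemma~\ref{lem:iso} give
\[
 c_\phi(1-C\eta)\le\frac{\E(w)}{m^\alpha}\le\frac{I(n)}{n^\alpha}+C\eta.
\]

For the upper bound, Lemma~\ref{lem:limsup} provides some $k\ge n$ with $I(k)/k^\alpha\le c_\phi+\eta$. Let $w$ be the test pair that Lemma~\ref{lem:pair} associates with $\eta$ and this $k$. We apply Proposition~\ref{prop:average} to $w$ and $n$. Its scale is $h=(m/n)^{1/Q}\le\eta^{4r+2}$, so $\theta\le C\eta m$. Since also $\delta\le C\eta m$ and $m\le1$, division by $m^\alpha$ gives
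\[
 \frac{I(n)}{n^\alpha}\le c_\phi+C\eta+C\eta^\alpha\le c_\phi+Cn^{-\beta}.\qedhere
\]
\end{proof}

\section{Convergence of near-minimizers}\label{sec:compactness}

By the lower bound just proved, a set with nearly optimal relative boundary cannot be much smaller than an optimal set. The subset found in Lemma~\ref{lem:localize} must therefore contain most of a near-minimizer. Smoothing this subset gives the second assertion of Theorem~\ref{thm:main}.

\begin{proof}[Proof of the convergence assertion]
Let $|A_n|=n$, $\partial(A_n)/n^\alpha\to c_\phi$, and $h=n^{-1/Q}$. For each fixed integer $R\ge1$, Lemma~\ref{lem:localize} with $\ell=R/h$ gives $A_n^R\subset A_n$, of diameter at most $6R/h$, such that
\[
 \frac{\partial(A_n^R)}{|A_n^R|}\le\bigl(c_\phi+C_1/R+o(1)\bigr)n^{-1/Q}\qquad(n\to\infty).
\]
By \eqref{eq:coarse}, $|A_n^R|\to\infty$. By \eqref{eq:rate}, the left side is then at least $(c_\phi-o(1))|A_n^R|^{-1/Q}$. Since $c_\phi>0$ and $|A_n^R|\le n$, we conclude that
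\begin{equation}\label{eq:concentrate}
 \liminf_n\frac{|A_n^R|}n\ge1-\frac CR,\qquad\limsup_nh^{Q-1}\partial(A_n^R)\le c_\phi+\frac CR.
\end{equation}
We fix an integer $R_0>2C$, with $C$ as in \eqref{eq:concentrate}. We translate $A_n$, together with its subsets, by an element of $\Lambda$ so that $A_n^{R_0}$ contains one of $q_1,\dots,q_M$. For $R\ge R_0$ and large $n$, both $A_n^R$ and $A_n^{R_0}$ contain more than half of $A_n$. They therefore meet, and $A_n^R\subset B_S(e,13R/h)$.

We apply Proposition~\ref{prop:smooth} to $A_n^R$. We choose $\varepsilon$ depending only on $R$, so small that the $L^1$ error in that proposition is at most $1/R$ for large $n$. For fixed $R$, the resulting test pairs have a common compact support and bounded norms. Let $u_n^R$ be their first components, and write $\chi_n^i=\chi^i_{A_n,h}$. By \eqref{eq:concentrate} and Lemma~\ref{lem:iso},
\begin{equation}\label{eq:approximants}
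 \limsup_n\sum_i\|u_n^R-\chi_n^i\|_1\le\frac CR,\qquad\limsup_n\Per_\phi(u_n^R)\le c_\phi+\frac CR,
\end{equation}
with $C$ independent of $R$. Each sequence $(u_n^R)_n$ is precompact in $L^1$ by Rellich's theorem. As $R$ is arbitrary, each sequence $(\chi_n^i)_n$ is totally bounded, and hence precompact.

Suppose that $\chi_n^i\to\chi^i$ in $L^1$ for all $i$ along a subsequence. For each $R\ge R_0$ we choose a large $n(R)$ in this subsequence. By \eqref{eq:approximants}, we can arrange that $u_{n(R)}^R$ converges to every $\chi^i$ as $R\to\infty$, with $\limsup_R\Per_\phi(u_{n(R)}^R)\le c_\phi$. Thus the functions $\chi^i$ coincide. Being limits of characteristic functions, they equal $\one_E$ for some $E$. The identity $\sum_i\int\chi_n^i\,d\mu=1$ gives $M\mu(E)=1$, and (P1) gives $\Per_\phi(E)\le c_\phi$. By \eqref{eq:constant}, equality holds and $E$ is an isoperimetric region.
\end{proof}

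\end{document}
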